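\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\High}{\mathrm{High}(\mathrm{CR},\mathrm{MLR})}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cdf}{\mathsf{cdf}}
\newcommand{\Op}[1]{[#1]^{\prec}}
\newcommand{\uhr}{\!\upharpoonright\!}
\newcommand{\eps}{\epsilon}
\newcommand{\ML}{Martin-L\"of}
\newcommand{\n}{\noindent}

\begin{document}

\title{Differentiability, covering, and oracles that are not PA-complete}
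\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Differentiability of computable nondecreasing functions characterizes computable randomness, and differentiability of computable functions of bounded variation characterizes \ML\ randomness. We study the oracles that close the gap between the two.

\n (1) We show that for every null set of reals there is a nondecreasing function, computable from an oracle that is not PA-complete, whose derivative is infinite on the whole set. Hence the class $\High$ is strictly larger than the class of PA-complete sets. This solves a problem going back to Franklin, Stephan and Yu.

\n (2) A computable function with derivative in $L^p$, where $p>1$, has a Jordan decomposition that is not PA-complete.

\n (3) Greenberg, Miller and Nies placed $\High$ in a chain of five highness properties. We prove that every implication in this chain is strict, and that an oracle with the weakest of the properties need not compute a \ML\ random set.
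\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Algorithmic randomness distinguishes two theorems that classical analysis treats as one. Brattka, Miller and Nies \cite{BMN} proved that a real $z$ is computably random exactly when all computable nondecreasing functions are differentiable at~$z$. With functions of bounded variation in place of nondecreasing functions, one obtains the stronger notion of \ML\ randomness (Demuth \cite{Demuth}; see \cite[Section 6]{BMN}).

Classically there is no such gap. A function of bounded variation is a difference of two nondecreasing functions. Moreover, any null set lies in the non-differentiability set of some nondecreasing function; see \cite{Zahorski} for a sharp form. So these two facts must have noncomputable content, and our aim is to measure it. Consider the following property of an oracle $A$:

\medskip
\n ($*$) \ whenever all $A$-computable nondecreasing functions are differentiable at~$z$, so are all computable functions of bounded variation.
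\medskip

\n By the results just quoted, ($*$) says that each real which is computably random relative to $A$ is \ML\ random. The class of such oracles is denoted $\High$. Every completion of Peano arithmetic belongs to it. We show that the converse fails, and we determine the position of $\High$ among the known properties near PA-completeness.

\subsection{Some background} \

\smallskip
\n\emph{Randomness.} A sequence of bits is \emph{computably random} relative to $A$ if every $A$-computable martingale is bounded along it. It is \emph{\ML\ random} if it avoids $\bigcap_k\mathcal G_k$ for each uniformly $\Sigma^0_1$ sequence of classes with $\lambda\mathcal G_k\le 2^{-k}$. Here $\lambda$ is the uniform measure. Our general reference is \cite{Nies}. For extensions of the differentiability theorems to several variables and to wider classes of functions, see \cite{GT,ST}.

\smallskip
\n\emph{Highness properties.} An oracle is \emph{PA-complete} if it computes a function $d\colon\NN\to\{0,1\}$ such that $d(e)\ne\phi_e(e)$ whenever $\phi_e(e)$ is defined. Franklin, Stephan and Yu \cite{FSY} introduced $\High$. They showed that this class is null and contains all PA-complete sets. They also showed that the analogous class for Schnorr randomness consists of the sets computing~$\emptyset'$. No such description was found for $\High$, and it remained open whether all its members are PA-complete.

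This problem motivated the work of Greenberg, Miller and Nies \cite{GMN}. They proved that one needs a PA-complete oracle in order to majorize all c.e.\ martingales, and also to find Jordan decompositions on the rationals for all computable functions of bounded variation; on the latter see also \cite{NTY}. They further introduced three covering properties. A tree is \emph{pruned} if it has no dead ends. It is \emph{everywhere positive} if its paths through any given node form a set of positive measure. The \emph{weight} of $E\subseteq\NN\times\NN$ is $\sum_{(n,j)\in E}2^{-n}$.

\begin{deff}[\cite{GMN}] An oracle $A$ has
\begin{itemize}
\item the \emph{strong continuous covering property} if each $\Pi^0_1$ class of positive measure contains all paths of some $A$-computable everywhere positive tree;
\item the \emph{continuous covering property} if each such class contains all paths of some $A$-computable pruned tree of positive measure;
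\item the \emph{discrete covering property} if each c.e.\ set of finite weight has an $A$-computable superset of finite weight.
\end{itemize}
\end{deff}

They show that the last property is equivalent to computing a compression function for prefix-free Kolmogorov complexity $K$. The five properties form the chain in Figure~\ref{fig}. It is proved in \cite{GMN} that the strong continuous covering property does not imply PA-completeness, so one of the first two implications must be strict. To our knowledge, none of the four implications was individually known to be strict.

\begin{figure}[htbp]
\[
\begin{array}{cl}
\text{PA-complete}&\\
\Downarrow&\text{strict by Corollary~\ref{cor:high}}\\
\High&\\
\Downarrow&\text{strict by Theorem~\ref{thm:strong}}\\
\text{strong continuous covering}&\\
\Downarrow&\text{strict by Theorem~\ref{thm:cont}}\\
\text{continuous covering}&\\
\Downarrow&\text{strict by Theorem~\ref{thm:discrete}}\\
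\text{discrete covering}&
\end{array}
\]
\caption{Highness properties near PA-completeness}\label{fig}
\end{figure}

\subsection{Results: avoiding PA-completeness} \

\n Theorem~\ref{thm:main} states that each function in $L^p$, $p>1$, is majorized by a martingale that is not PA-complete. The function is arbitrary; it need not be effective or even definable. The statement is false for $p=1$. It has the following consequences.

\smallskip
\n (a) For each null set $N$, some oracle that is not PA-complete computes a nondecreasing function with infinite derivative at every point of $N$ (Corollary~\ref{cor:null}).

\n (b) For each oracle $Y$, there is an $A$ that is not PA-complete such that computable randomness relative to $A$ implies \ML\ randomness relative to $Y$ (Corollary~\ref{cor:high}). The case $Y=\emptyset$ solves the problem above.

\n (c) Each computable absolutely continuous function with derivative in some $L^p$, $p>1$, has a Jordan decomposition that is not PA-complete (Corollary~\ref{cor:jordan}).

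\subsection{Results: separating the covering properties} \

\n Here too the objects to be covered are arbitrary.

\smallskip
\n (a) Each set of finite weight has a superset of finite weight that computes no \ML\ random set (Theorem~\ref{thm:discrete}). In particular, a $K$-compression function need not compute a \ML\ random set.

\n (b) Each closed set of positive measure contains the paths of an everywhere positive tree that is not in $\High$ (Theorem~\ref{thm:strong}).

\n (c) Each such set contains the paths of a pruned tree of positive measure that lacks the strong continuous covering property (Theorem~\ref{thm:cont}).

\smallskip
All three proofs rest on one new tool, Lemma~\ref{lem:block}. Suppose a functional is guaranteed to output only incompressible strings. The lemma says that we can then keep its output away from a set $Y$ by altering the oracle at a cost proportional to $\lambda Y$, and that the alteration splits into arbitrarily small pieces. The three properties differ in how much of this alteration they tolerate once a finite part of the oracle has been fixed.

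\subsection{Discussion} \

\n\emph{Reverse mathematics.} It was proposed in \cite{BMN} to calibrate almost-everywhere theorems against principles asserting the existence of random sets. We find that the \emph{converse} of Lebesgue's differentiation theorem has an intermediate strength. For $\omega$-models it lies strictly between weak weak K\"onig's lemma and weak K\"onig's lemma (Corollary~\ref{cor:rm}).

\n\emph{Earlier methods.} Forcing with a finite stem and an infinite reservoir, with a case distinction settled by compactness, is familiar from Liu \cite{Liu}. For trees of positive measure it is used in \cite{GMN}; see also \cite{CLWY}. In Theorem~\ref{thm:main} we use $L^p$ functions as reservoirs. The proof of Lemma~\ref{lem:block} borrows the random perturbation of weights from the isolation lemma \cite{MVV}, and a greedy maximization from Ekeland's principle \cite{Ekeland}. Theorem~\ref{thm:discrete} may be compared with the result of Greenberg and Miller \cite{GM} that slowly growing diagonally noncomputable functions need not compute a random set.

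\subsection{Structure of the paper}
Section~\ref{s:prelim} fixes notation and recalls the implications in Figure~\ref{fig}. Section~\ref{s:main} proves the majorization theorem, and Section~\ref{s:cons} derives its consequences. Section~\ref{s:block} contains the blocking lemma. We apply it to the discrete covering property in Section~\ref{s:discrete} and to the two continuous covering properties in Section~\ref{s:trees}, which closes with some questions.

\section{Preliminaries}\label{s:prelim}

\subsection{Strings and trees}
For a string $\sigma$, the cylinder $[\sigma]$ is the set of infinite sequences extending it. For a set $W$ of strings, let
\[
\Op W=\bigcup_{\sigma\in W}[\sigma],\qquad \wt(W)=\sum_{\sigma\in W}2^{-|\sigma|}.
\]
Trees are nonempty subsets of $2^{<\omega}$ closed under prefixes, and $[S]$ is the set of paths through the tree $S$. Binary expansion identifies $2^\omega$ with $[0,1]$ as a measure space.

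Let $V_e$ be the $e$-th c.e.\ set of strings, with its enumeration halted before $\wt(V_e)$ would exceed $2^{-e-2}$. Put
\[
U_c=\bigcup_{e\ge c}V_e,\qquad P_0=2^\omega\setminus\Op{U_0}.
\]
Since $\wt(U_c)\le 2^{-c-1}$, the $\Pi^0_1$ class $P_0$ has positive measure. Also, for each \ML\ random sequence there is a $c$ such that no prefix of the sequence lies in $U_c$.

\subsection{Martingales and nondecreasing functions}\label{ss:mart}
A \emph{martingale} is a nonnegative function $M$ on strings with $2M(\sigma)=M(\sigma0)+M(\sigma1)$. It determines a measure by $\mu_M[\sigma]=2^{-|\sigma|}M(\sigma)$. We call $M$ \emph{atomless} if $\mu_M$ is. In that case $\cdf(M)(x)=\mu_M[0,x)$ is a nondecreasing function computable relative to $M$, by \cite[Proposition 2.2]{BMN} relativized. To define computable randomness it suffices to consider rational-valued martingales \cite[7.3.8]{Nies}.

For an integrable $f\ge0$, let $\EE_\sigma f$ be its mean on $[\sigma]$. We say that $M$ \emph{majorizes} $f$ if $M(\sigma)\ge\EE_\sigma f$ for all $\sigma$. If $M$ is also atomless and $G=\cdf(M)$, then
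\begin{equation}\label{eq:G}
G(y)-G(x)\ge\int_x^y f\,d\lambda\qquad(x<y).
\end{equation}

\subsection{The implications in Figure~\ref{fig}}
The material in this subsection is essentially known \cite{FSY,GMN}; compare also the open cover method of \cite{BM}. We include proofs because we need the following precise form.

\begin{prop}\label{prop:bounded}
Let $A\in\High$ and let $P$ be a $\Pi^0_1$ class of positive measure. There is an $A$-computable rational-valued martingale $\nu\le1$ such that $\nu(\emptyset)>0$, and $\nu(\sigma)=0$ whenever $[\sigma]\cap P=\emptyset$.
\end{prop}

\begin{proof}
Suppose not. Let $V$ be a prefix-free c.e.\ set with $\Op V=2^\omega\setminus P$. Let $N$ be an $A$-computable rational-valued martingale with $N(\sigma)<1$. We claim that for some $v\in V$ we have $N(\sigma\rho)<1$ for all $\rho\preceq v$.

Assume otherwise. Let $L(\rho)=1-N(\sigma\rho)$ if $N(\sigma\rho')<1$ for all $\rho'\preceq\rho$, and let $L(\rho)=0$ in the remaining case. Then $2L(\rho)\le L(\rho0)+L(\rho1)$, and $L$ vanishes on $V$. Define $\nu(\empt)=L(\empt)$ on the empty string and
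\[
\nu(\rho b)=\nu(\rho)\,\frac{2L(\rho b)}{L(\rho0)+L(\rho1)},
\]
where the value is $0$ if $\nu(\rho)=0$. By induction, $\nu$ is a martingale with $\nu\le L\le 1$. It vanishes on $V$, and so by compactness on each string whose cylinder misses $P$. This contradiction proves the claim.

List the $A$-computable rational-valued martingales as $N_0,N_1,\dots$. Using the claim, choose in turn a small rational $a_k>0$ and a string $v_k\in V$ so that $\sum_{i\le k}a_iN_i$ is below $1$ on all prefixes of $v_0\cdots v_k$. The sequence $v_0v_1\cdots$ is computably random relative to $A$. It is not \ML\ random, because the sequences beginning with $k$ consecutive words of $V$ form a $\Sigma^0_1$ class of measure $(1-\lambda P)^k$. So $A\notin\High$.
\end{proof}

Given such a $\nu$, the tree $\{\sigma\colon\nu(\sigma)>0\}$ is $A$-computable and its paths lie in $P$. It is everywhere positive because it carries $\mu_\nu\le\lambda$. This gives the second implication in Figure~\ref{fig}. The first is from \cite{FSY}, and the third is trivial.

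For the fourth, take a computable independent family of clopen sets $K_{(n,j)}$ with $\lambda K_{(n,j)}=2^{-n-1}$. If $E$ is c.e.\ of finite weight, the complement of $\bigcup_{i\in E}K_i$ is a $\Pi^0_1$ class of positive measure. For a pruned tree $S$ of positive measure with paths in this class, $\{i\colon K_i\cap[S]=\emptyset\}$ is an $S$-computable superset of $E$. It has finite weight by independence.

Finally, an oracle with the continuous covering property computes a \ML\ random set: take a pruned tree whose paths are all random, and follow its leftmost path.

\section{Majorizing a function without PA-completeness}\label{s:main}

\begin{theorem}\label{thm:main}
Let $p>1$ and let $f\in L^p(2^\omega)$ be nonnegative. Let $X$ be an oracle that is not PA-complete. There is an atomless rational-valued martingale $M$ majorizing $f$ such that $X\oplus M$ is not PA-complete.
\end{theorem}

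We construct $M$ level by level, and enlarge $f$ as we go. The idea is that after passing to a sufficiently deep level, $f$ is a rational step function up to an error of small norm. The possible errors form an effectively compact set, so we can reason about all of them at once without knowing $f$. We keep enough capital in reserve to pay for three such errors.

\subsection{The conditions}
Decreasing $p$, we may assume that it is rational. Write $\|g\|_\tau=(\EE_\tau|g|^p)^{1/p}$.

A \emph{stem of height $n$} is a rational-valued martingale $s$ defined on the strings of length at most $n$. It is \emph{above} $g$ if $s(\sigma)>\EE_\sigma g$ for all $\sigma$ of length $n$. The same inequality then holds for shorter strings. A \emph{condition} is a pair $(s,g)$ such that $g\in L^p$ is nonnegative and $s$ is above $g$. We say that $(s',g')$ \emph{extends} $(s,g)$ if $s'\supseteq s$ and $g'\ge g$.

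\begin{lemma}\label{lem:refine}
Let $(s,g)$ be a condition and let $\eta>0$. For all sufficiently large $m$, there are a stem $s'\supseteq s$ of height $m$ and rationals $c_\tau\ge0$, $\eps_\tau>0$ such that, for each $\tau$ of length $m$,
\begin{equation}\label{eq:refine}
\|(g-c_\tau)^+\|_\tau\le\eps_\tau,\qquad c_\tau+3\eps_\tau<s'(\tau),\qquad 2^{-m}s'(\tau)<\eta.
\end{equation}
\end{lemma}

\begin{proof}
Let $g_m$ be the step function with value $\EE_\tau g$ on $[\tau]$, for $|\tau|=m$. Choose rationals $c_\tau\ge\EE_\tau g$ and $\eps_\tau>\|g-g_m\|_\tau$, each within $2^{-m}$ of the stated lower bound. The first inequality in \eqref{eq:refine} holds. By Jensen's inequality,
\[
d_m:=2^{-m}\sum_{|\tau|=m}(c_\tau-\EE_\tau g+3\eps_\tau)\le3\|g-g_m\|_p+4\cdot2^{-m},
\]
which tends to $0$.

Let $n$ be the height of $s$. For $|\sigma|=n$, the mean of $c_\tau+3\eps_\tau$ over the extensions $\tau$ of $\sigma$ is at most $\EE_\sigma g+2^nd_m$. For large $m$ this mean falls short of $s(\sigma)$ by a rational $r_\sigma>0$. Let $s'(\tau)=c_\tau+3\eps_\tau+r_\sigma$, and fill in the intermediate levels by averaging. Then
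\[
2^{-m}s'(\tau)\le\int_{[\tau]}g\,d\lambda+d_m+2^{-m}s(\sigma),
\]
and the right side tends to $0$ uniformly in $\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We build a descending sequence of conditions, and let $M$ be the union of their stems. The first condition consists of $f$ and a stem of height $0$ whose value exceeds $\int f\,d\lambda$.

At stage $k\ge 1$ we have a condition $(s,g)$, and we treat the next Turing functional $\Phi$. Apply Lemma~\ref{lem:refine} with $\eta=2^{-k}$ and some $m\ge k$. Let $c$ be the step function with value $c_\tau$ on $[\tau]$, and let
\[
\mathcal H=\{h\in L^p\colon h\ge0\text{ and }\|h\|_\tau\le\eps_\tau\text{ for all }\tau\text{ of length }m\}.
\]
The function $h^*=(g-c)^+$ belongs to $\mathcal H$, and $g\le c+h^*$.

\begin{claim}
If we identify $h$ with the martingale $\rho\mapsto\EE_\rho h$, then $\mathcal H$ is an effectively closed subset of a computable product of compact intervals.
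\end{claim}

Since $p>1$, a martingale that is bounded in $L^p$ converges in $L^p$. Hence $\mathcal H$ corresponds exactly to the set of martingales $H$ such that
\[
2^{m-l}\sum_{\rho\succeq\tau,\ |\rho|=l}H(\rho)^p\le\eps_\tau^p\qquad\text{whenever }|\tau|=m\le l.
\]
These are effectively closed conditions, and they imply $H(\rho)\le2^{|\rho|}\max_\tau\eps_\tau$. This proves the claim.

For $e\in\NN$ and $i\in\{0,1\}$, let
\[
\mathcal O_{e,i}=\{h\in\mathcal H\colon\text{some stem }t\supseteq s'\text{ above }c+h\text{ has }\Phi^{X\oplus t}(e)=i\}.
\]
Being above $c+h$ amounts to finitely many strict inequalities. So the sets $\mathcal O_{e,i}$ are open in $\mathcal H$, effectively in $X$ and uniformly in $e,i$.

\smallskip
\n\emph{Case 1: for some $e$ there are $h_0\in\mathcal H\setminus\mathcal O_{e,0}$ and $h_1\in\mathcal H\setminus\mathcal O_{e,1}$.} Let
\[
g'=c+h^*+h_0+h_1.
\]
Then $g'\ge g$, and $\EE_\tau g'\le c_\tau+3\eps_\tau<s'(\tau)$ for $|\tau|=m$. So $(s',g')$ is a condition, and we pass to it. Every later stem is above both $c+h_0$ and $c+h_1$. Therefore $\Phi^{X\oplus M}(e)$ can be neither $0$ nor $1$.

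\smallskip
\n\emph{Case 2: for each $e$ there is an $i$ such that $\mathcal O_{e,i}=\mathcal H$.} By the claim, the relation $\mathcal O_{e,i}=\mathcal H$ is c.e.\ in $X$. So $X$ computes a function $d\colon\NN\to\{0,1\}$ with $\mathcal O_{e,d(e)}=\mathcal H$ for all $e$. As $X$ is not PA-complete, there is an $e$ with $d(e)=\phi_e(e)$. Since $h^*\in\mathcal O_{e,d(e)}$, some stem $t\supseteq s'$ above $c+h^*$ has $\Phi^{X\oplus t}(e)=\phi_e(e)$. We pass to the condition $(t,g)$.

\smallskip
In both cases $\Phi^{X\oplus M}$ fails to witness PA-completeness. Every stem is above $f$, so $M$ majorizes $f$. By the last inequality in \eqref{eq:refine}, $M$ is atomless. \qed

\begin{remark}\label{rem:p1}
The theorem fails for $p=1$, by an argument from \cite{GMN}. Let $T$ be a computable infinite tree all of whose paths are PA-complete, and fix a path $Y$. Let $k_n$ be a stage by which $\emptyset'\uhr n$ has settled, and put $f=\sum_n2^{k_n-n}\mathbf 1_{[Y\uhr k_n]}\in L^1$. Suppose $M$ majorizes $f$. If $\mu_M$ has an atom in $[T]$, then $M$ computes that path. If not, then given $n$ we can use $M$ to find a $k$ such that $\mu_M[\sigma]<2^{-n}$ for all $\sigma\in T$ of length $k$. This forces $k>k_n$, so $M$ computes $\emptyset'$.
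\end{remark}

\section{Consequences of Theorem~\ref{thm:main}}\label{s:cons}

\begin{cor}\label{cor:null}
Let $N\subseteq[0,1]$ be any null set, and suppose $X$ is not PA-complete. There are an oracle $A\ge_TX$ that is not PA-complete and an $A$-computable nondecreasing function $G$ such that $G'(z)=+\infty$ for all $z\in N$.
\end{cor}

\begin{proof}
Choose open sets $\mathcal G_k\supseteq N$ with $\lambda\mathcal G_k\le4^{-k}$. Then $f=\sum_k\mathbf 1_{\mathcal G_k}$ lies in $L^2$. Take $M$ as in Theorem~\ref{thm:main}, and let $A=X\oplus M$ and $G=\cdf(M)$. For each $z\in N$ and each $k$, we have $f\ge k$ on a neighborhood of $z$. By \eqref{eq:G}, the lower derivative of $G$ at $z$ is at least $k$.
\end{proof}

\begin{cor}\label{cor:high}
For each oracle $Y$ there is an oracle $A$, not PA-complete, such that every sequence that is computably random relative to $A$ is \ML\ random relative to $Y$. In particular, $\High$ contains a set that is not PA-complete.
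\end{cor}

\begin{proof}
Let $(\mathcal G_k)$ be a universal \ML\ test relative to $Y$. A martingale majorizing $\sum_k\mathbf 1_{\mathcal G_k}\in L^2$ is unbounded along each member of $\bigcap_k\mathcal G_k$. Now apply Theorem~\ref{thm:main}.
\end{proof}

Next we turn to Jordan's theorem. As recalled in the introduction, it requires PA-completeness for general computable functions of bounded variation. Any amount of extra $L^p$ integrability removes this requirement.

\begin{cor}\label{cor:jordan}
Let $F\colon[0,1]\to\mathbb R$ be computable and absolutely continuous, with $F'\in L^p$ for some $p>1$. There is an oracle $A$, not PA-complete, such that $F$ is the difference of two $A$-computable nondecreasing functions.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to $|F'|$, and let $G=\cdf(M)$. By \eqref{eq:G}, the function $G-F$ is nondecreasing.
\end{proof}

Say that a Turing ideal $\mathcal I$ satisfies the \emph{converse of Lebesgue's theorem} if, for each $Y\in\mathcal I$, some member of $\mathcal I$ computes a nondecreasing function that is differentiable only at reals \ML\ random relative to $Y$. Recall that $\mathcal I$ satisfies weak K\"onig's lemma ($\mathsf{WKL}$) if for each $Y\in\mathcal I$ it contains a set that is PA-complete relative to $Y$. It satisfies weak weak K\"onig's lemma ($\mathsf{WWKL}$) if for each $Y\in\mathcal I$ it contains a set \ML\ random relative to $Y$.

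\begin{cor}\label{cor:rm}
For Turing ideals, the converse of Lebesgue's theorem is strictly weaker than $\mathsf{WKL}$ and strictly stronger than $\mathsf{WWKL}$.
\end{cor}

\begin{proof}
Let $(\mathcal G_k)$ be a universal test on $[0,1]$ relative to $Y$, and let $f=\sum_k\mathbf 1_{\mathcal G_k}$. Fix a rational $b>\|f\|_2$. The martingales that majorize $f$ and are bounded by $b$ in $L^2$ form a nonempty class that is effectively compact relative to $Y$. They are all atomless. So $\mathsf{WKL}$ implies our principle. By iterating Corollary~\ref{cor:null} we obtain an ideal that satisfies the principle and has no PA-complete member.

An $A$-computable nondecreasing function is differentiable at some $A$-computable real \cite[Corollary 5.1]{BMN}. So the principle implies $\mathsf{WWKL}$. Finally, $\High$ is null \cite{FSY} and closed upward, so we can choose a \ML\ random set $Z$ outside it. The ideal generated by the columns of $Z$ satisfies $\mathsf{WWKL}$ by van Lambalgen's theorem. It has no member in $\High$, so by \cite[Theorem 4.1]{BMN} relativized it fails the principle for $Y=\emptyset$.
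\end{proof}

\section{The blocking lemma}\label{s:block}

\subsection{Blocking systems}
A \emph{blocking system} consists of a computable set $\MM$ of \emph{markers}, a computable function $w$ assigning a positive rational weight to each marker, and a c.e.\ set of \emph{demands}. A demand is a pair $(Z,\tau)$, where $Z$ is a finite set of markers and $\tau$ is a string. In our applications it records that a functional outputs $\tau$ on some finite oracle, and that this oracle is available only if no marker in $Z$ has been used.

For $R\subseteq\MM$ let $w(R)=\sum_{i\in R}w(i)$. We say that $R$ \emph{blocks} $\tau$ if $R\cap Z\ne\emptyset$ for every demand $(Z,\tau)$. It blocks a set of strings if it blocks each member. Let $\Bl(R)$ be the open set of sequences having a prefix blocked by $R$; it increases with $R$. Note that the sets blocking a given $W$ form a closed subset of the compact space $2^{\MM}$, and that $w$ is lower semicontinuous on this space.

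\begin{lemma}\label{lem:block}
Let $\eps>0$ be rational and let $c\in\NN$. Suppose that $U_c$ is blocked by a set of weight at most $\eps$.
\begin{itemize}
\item[(i)] Every null set is contained in $\Bl(R)$ for some $R$ with $w(R)\le\eps$.
\item[(ii)] There are a set $R^*$ with $w(R^*)\le3\eps$ and a constant $C>0$ as follows. Given $\gamma>0$ and a set $Y$ of positive measure disjoint from $\Bl(R^*)$, one can find sets of markers $R_0,\dots,R_J$ and clopen sets $Y_1,\dots,Y_J$ such that
\begin{itemize}
\item[(a)] each $w(R_j)$ and each $\lambda Y_j$ is at most $\gamma$;
\item[(b)] $\sum_{j=1}^Jw(R_j)\le C\,\lambda Y$;
\item[(c)] $Y_j\subseteq\Bl(R^*\cup R_0\cup R_j)$ for $1\le j\le J$;
\item[(d)] $\lambda\bigl(Y\cap\bigcup_jY_j\bigr)\ge\lambda Y/8$.
\end{itemize}
\end{itemize}
\end{lemma}

The difficulty in (ii) is that $R^*$ must be the same for all $Y$. Cheap sets that block different strings could be unrelated to one another, and then their union would be expensive. We rule this out by perturbing the weights at random.

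\subsection{Proof of Lemma~\ref{lem:block}}

\subsubsection{Small sets can be blocked}
This is the only step that uses effectivity.

\begin{claim}\label{cl:small}
There is a $\delta>0$ such that each $W$ with $\wt(W)\le\delta$ is blocked by a set of weight at most $\eps$.
\end{claim}

For finite $W$, the sets of weight at most $\eps$ that block $W$ form a $\Pi^0_1$ class, uniformly in $W$. So it is a c.e.\ event that this class is empty. By the recursion theorem with padding, there is an $e\ge c$ such that the $e$-th c.e.\ set is obtained as follows: search for a finite $W$ with $\wt(W)\le2^{-e-2}$ whose class is empty, and enumerate the first one found. If the search succeeded, we would have $W=V_e\subseteq U_c$, contrary to the hypothesis. So the claim holds with $\delta=2^{-e-2}$ for finite $W$, and by compactness for all $W$.

An open set of measure at most $\delta$ has the form $\Op W$ with $\wt(W)\le\delta$. Hence (i) follows.

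\subsubsection{A set at which the average cost is Lipschitz}
Let $\xi=(\xi_i)_{i\in\MM}$ be independent and uniformly distributed in $[0,1]$. Put $w_\xi(i)=(1+\xi_i)w(i)$. For $\wt(W)\le\delta$, let
\[
\kappa_\xi(W)=\min\{w_\xi(R)\colon R\text{ blocks }W\},\qquad\kappa(W)=\EE_\xi\,\kappa_\xi(W).
\]
Both are at most $2\eps$. By compactness, $\kappa_\xi(W)$ is the supremum of the corresponding minima for finite sets of demands. So it is measurable in $\xi$, and both $\kappa_\xi$ and $\kappa$ are continuous along increasing unions of sets $W$. Let $C_0=4\eps/\delta$.

\begin{claim}\label{cl:lip}
There is a set $W^*$ with $\wt(W^*)\le\delta/2$ such that
\[
\kappa(W^*\cup W)\le\kappa(W^*)+C_0\wt(W)
\]
for all finite $W$ with $\wt(W)\le\delta/2$.
\end{claim}

Start with $W^0=\emptyset$, and consider each such $W$ at infinitely many steps $s$. If
\[
\kappa(W^s\cup W)>\kappa(W^s)+C_0\wt(W),
\]
let $W^{s+1}=W^s\cup W$; otherwise let $W^{s+1}=W^s$. By induction $C_0\wt(W^s)\le\kappa(W^s)\le2\eps$, so $\wt(W^s)\le\delta/2$ and the next step is defined. Let $W^*=\bigcup_sW^s$. If $W$ is ever added, the claimed inequality is trivial. If not, it holds for infinitely many $W^s$ in place of $W^*$, and we pass to the limit.

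\subsubsection{Choosing the weights}
For almost every $\xi$, the minimum defining $\kappa_\xi(W^*)$ is attained at a unique set $R^\xi$. Indeed, fix a marker $i$ and all coordinates of $\xi$ other than $\xi_i$. The minimum over the blocking sets that omit $i$ does not depend on $\xi_i$. The minimum over those that contain $i$ is infinite or strictly increasing in $\xi_i$. So two minimizers can disagree on $i$ for at most one value of $\xi_i$.

Write $\Delta_\xi(W)=\kappa_\xi(W^*\cup W)-\kappa_\xi(W^*)\ge0$. Let $\tau$ be a string with $2^{-|\tau|}\le\delta/2$. For $n\ge1$ and $m\ge|\tau|$, let $\mathbf W=\mathbf W(\tau,n,m)$ be the random set that includes each extension of $\tau$ of length $m$ independently with probability $1/n$. Define
\[
r_\xi(\tau)=\liminf_{n\to\infty}\ \liminf_{m\to\infty}\ n\,2^{|\tau|}\,\EE_{\mathbf W}\Delta_\xi(\mathbf W).
\]
The expected value of $\wt(\mathbf W)$ is $2^{-|\tau|}/n$. So Claim~\ref{cl:lip} and Fatou's lemma give $\EE_\xi\,r_\xi(\tau)\le C_0$. By Fatou's lemma once more,
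\[
\EE_\xi\int\liminf_{l\to\infty}r_\xi(X\uhr l)\,d\lambda(X)\le C_0.
\]

From now on fix a $\xi$ for which the inner integral is finite and the minimizer $R^\xi$ is unique. Choose $C_1>0$ so that the sequences $X$ with $\liminf_lr_\xi(X\uhr l)\ge C_1$ form a set of measure less than $\delta$. By Claim~\ref{cl:small}, this set lies in $\Bl(R')$ for some $R'$ with $w(R')\le\eps$. Let
\[
R^*=R^\xi\cup R'.
\]
Then $w(R^*)\le3\eps$. Call $\tau$ \emph{cheap} if $2^{-|\tau|}\le\delta/2$ and $r_\xi(\tau)<C_1$. Every sequence outside $\Bl(R^*)$ has infinitely many cheap prefixes.

\subsubsection{Blocking half of a cheap cylinder}

\begin{claim}\label{cl:half}
Let $\tau$ be cheap, $u=2^{-|\tau|}$, and $\gamma>0$. There are sets $R_0,\dots,R_J$ and clopen sets $Y_1,\dots,Y_J\subseteq[\tau]$ satisfying {\rm(a)} and {\rm(c)}, such that $\sum_{j\ge1}w(R_j)\le6C_1u$ and $\lambda\bigcup_jY_j\ge u/2$.
\end{claim}

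Let $\beta=\kappa_\xi(W^*)$. Suppose that sets $Q_k$ block $W^*$ and $w_\xi(Q_k)\to\beta$. Every limit point of $(Q_k)$ in $2^\MM$ is a minimizer, so $Q_k\to R^\xi$. Then $w_\xi(Q_k\cap R^\xi)\to\beta$, and hence $w_\xi(Q_k\setminus R^\xi)\to0$. So there is an $\eta>0$ such that
\begin{equation}\label{eq:unique}
R\text{ blocks }W^*\ \text{ and }\ w_\xi(R)\le\beta+\eta\quad\Longrightarrow\quad w(R\setminus R^\xi)\le\gamma.
\end{equation}

Since $\tau$ is cheap, we can choose $n$ so that $\zeta=C_1u/n$ satisfies
\[
\liminf_m\EE_{\mathbf W}\Delta_\xi(\mathbf W)<\zeta,\qquad2\zeta\le\eta,\qquad3\zeta\le\gamma,\qquad 2u/n\le\gamma.
\]
By compactness, there is a finite $F\subseteq\MM$ such that
\begin{equation}\label{eq:F}
w_\xi(R\cap F)\ge\beta-\zeta\quad\text{for every }R\text{ that blocks }W^*.
\end{equation}
Note that $F$ is chosen before $m$.

Now take a large $m$ with $\EE_{\mathbf W}\Delta_\xi(\mathbf W)<\zeta$. With probability at least $1/2$ we have $\Delta_\xi(\mathbf W)\le2\zeta$. For each such outcome $W$, fix a set $R(W)$ that blocks $W^*\cup W$ and has $w_\xi(R(W))\le\beta+2\zeta$. By \eqref{eq:F},
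\[
w(R(W)\setminus F)\le3\zeta.
\]
There is a $D\subseteq F$ such that the family $\mathcal F$ of these outcomes with $R(W)\cap F=D$ has probability at least $2^{-|F|-1}$. Let $R_0=D\setminus R^\xi$. By \eqref{eq:unique}, $w(R_0)\le\gamma$.

Let $I$ be any set consisting of at least half of the extensions of $\tau$ of length $m$. The variables $\wt(\mathbf W)$ and $\wt(\mathbf W\cap I)$ have variance at most $2^{-m}$. Their means are $u/n$ and at least $u/(2n)$, respectively. By Chebyshev's inequality, if $m$ is large enough (independently of $I$), some $W\in\mathcal F$ satisfies
\[
\wt(W)\le2u/n\qquad\text{and}\qquad\wt(W\cap I)\ge u/(4n).
\]
Apply this repeatedly, with $I$ the set of extensions not yet covered, until at least half of them are covered. We obtain $W_1,\dots,W_J\in\mathcal F$ with $J\le2n$. Let $Y_j=\Op{W_j}$ and $R_j=R(W_j)\setminus F$. Then (a) holds, and (c) holds because $R(W_j)\subseteq R^\xi\cup R_0\cup R_j$. Finally, $\sum_{j\ge1}w(R_j)\le2n\cdot3\zeta=6C_1u$. This proves the claim.

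\subsubsection{Conclusion}
Let $Y$ and $\gamma$ be as in (ii). By the Lebesgue density theorem, almost every member of $Y$ has a cheap prefix $\tau$ such that $Y$ has relative measure at least $3/4$ in $[\tau]$. Among the minimal strings of this kind, choose finitely many, say $k$, whose cylinders have total measure at least $\lambda Y/2$. Their total measure is at most $\frac43\lambda Y$.

Apply Claim~\ref{cl:half} to each of them with $\gamma/k$ in place of $\gamma$. Let $R_0$ be the union of the $k$ sets $R_0$ so obtained, and collect all the pairs $(R_j,Y_j)$. Then (a) and (c) hold, and (b) holds with $C=8C_1$. In each chosen cylinder, $Y\cap\bigcup_jY_j$ has relative measure at least $1/4$. This gives (d). \qed

\section{Discrete covering and \ML\ randomness}\label{s:discrete}

In this section $w$ is the weight on $\NN\times\NN$ defined in the introduction. Via a pairing function, we regard a binary string $t$ as a finite part of a subset of $\NN\times\NN$, and we write $t^{-1}(b)$ for the set of positions where $t$ has the value $b$.

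\begin{theorem}\label{thm:discrete}
Each set $E_0\subseteq\NN\times\NN$ of finite weight has a superset $B$ of finite weight that computes no \ML\ random set. Hence there is an oracle that has the discrete covering property but computes no \ML\ random set, and so lacks the continuous covering property.
\end{theorem}

\begin{proof}
For the second statement, list the c.e.\ sets of finite weight. Remove finitely many elements from the $k$-th one so that its weight drops below $2^{-k}$, and let $E_0$ be the union of the resulting sets. Each superset of $E_0$ of finite weight has the discrete covering property.

For the first statement, a \emph{condition} is a triple $(t,E,q)$, where $t$ is a string, $E\cap\dom t=t^{-1}(1)$, and $q$ is a rational with $w(E)<q$. An extension $(t',E',q')$ has $t'\supseteq t$, $E'\supseteq E$ and $q'\le q$. We start from a condition with $E=E_0$ and build a descending sequence whose strings grow in length. Their union $B$ contains $E$ and has weight at most $q$, for each condition $(t,E,q)$ in the sequence.

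Given $(t,E,q)$, a functional $\Phi$ and $c\in\NN$, we find an extension ensuring that $\Phi^B$ is not an infinite sequence outside $\Op{U_c}$. This suffices.

Choose a rational $\eps>0$ with $w(E)<q-6\eps$. Extending $t$ along $E$, we may assume that $w(E\setminus\dom t)\le\eps$. The markers are the positions outside $\dom t$. Call $t'\supseteq t$ \emph{admissible} if $w(t'^{-1}(1))<q-\eps$. The demands are the pairs
\[
\bigl(t'^{-1}(0)\setminus\dom t,\ \tau\bigr)\qquad\text{where $t'$ is admissible and }\tau\preceq\Phi^{t'}.
\]

Suppose first that $E\setminus\dom t$ does not block $U_c$. Then some admissible $t'$ has no zero in $E$, and $\Phi^{t'}$ has a prefix in $U_c$. The condition $(t',E\cup t'^{-1}(1),q)$ is as required.

Otherwise Lemma~\ref{lem:block} provides $R^*$ and $C$. Fix $l$ such that $16C2^{-l}\le\eps$.

\begin{claim}
For each $\tau$ of length $l$ and each finite set $Z$ of markers, there is a set $Q(\tau,Z)$ of markers, disjoint from $Z$ and of weight at most $\eps$, such that $[\tau]\setminus\Bl(R^*\cup Q(\tau,Z))$ is null.
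\end{claim}

Start with $Q=\emptyset$, and repeat the following as long as $Y=[\tau]\setminus\Bl(R^*\cup Q)$ has positive measure. Apply Lemma~\ref{lem:block}(ii) with $\gamma\le C\lambda Y$ so small that each marker in $Z$ has weight greater than $\gamma$. Add $R_0,\dots,R_J$ to $Q$. By (a), none of these sets meets $Z$. The weight of $Q$ grows by at most $2C\lambda Y$, and $\lambda Y$ is multiplied by at most $7/8$. In the limit $w(Q)\le16C2^{-l}$, which proves the claim.

There are only countably many pairs $(\tau,Z)$. By Lemma~\ref{lem:block}(i), the union of all the null sets in the claim lies in $\Bl(R')$ for some $R'$ with $w(R')\le\eps$. Thus
\begin{equation}\label{eq:all}
[\tau]\subseteq\Bl\bigl(R^*\cup R'\cup Q(\tau,Z)\bigr)\qquad\text{for all such }\tau\text{ and }Z.
\end{equation}

Consider the condition $(t,E\cup R^*\cup R',q-2\eps)$. If no extension of it has a string on which $\Phi$ outputs $l$ bits, then this condition makes $\Phi^B$ partial. Otherwise, take an extension $(t',E',q')$ and a string $\tau\preceq\Phi^{t'}$ of length $l$. Let $Z=t'^{-1}(0)\setminus\dom t$, and pass to
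\[
(t',\ E'\cup Q(\tau,Z),\ q-\eps),
\]
which is a condition extending $(t,E,q)$. Each later string is admissible and has no zero in $R^*\cup R'\cup Q(\tau,Z)$. So $\Phi^B$ has no prefix blocked by this set. Since $\tau\preceq\Phi^B$, it follows from \eqref{eq:all} that $\Phi^B$ is not an infinite sequence.
\end{proof}

\section{The continuous covering properties}\label{s:trees}

We first reduce each of the two properties to a single closed set. List the $\Pi^0_1$ classes of positive measure as $\mathcal P_0,\mathcal P_1,\dots$. By the density theorem, choose $\sigma_e$ so that $\{X\colon\sigma_eX\in\mathcal P_e\}$ has measure greater than $1-2^{-e-2}$. Let
\begin{equation}\label{eq:T0}
T_0=\{X\colon\sigma_eX^{[e]}\in\mathcal P_e\text{ for all }e\},
\end{equation}
where $X^{[e]}$ is the $e$-th column of $X$. This set is closed and has positive measure.

Let $S$ be a pruned tree with $[S]\subseteq T_0$. The projection of $[S]$ to a column is the set of paths through an $S$-computable pruned tree. This tree has positive measure if $S$ does, and it is everywhere positive if $S$ is. So $S$ has the continuous covering property if $\lambda[S]>0$, and the strong continuous covering property if it is everywhere positive.

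\subsection{The conditions}
In this section the markers are the strings, with $w=\wt$. A \emph{stem} is a finite tree $t$ all of whose leaves have the same length, called its height. We write $\langle t\rangle$ for the union of the cylinders of the leaves. A stem $t'$ \emph{extends} $t$ if $t$ is the restriction of $t'$ to the height of $t$.

A \emph{condition} is a triple $(t,T,q)$ such that
\begin{itemize}
\item $T\subseteq\langle t\rangle$ is closed and has positive measure in the cylinder of each leaf of the stem $t$;
\item $q$ is a function from a nonempty set of nodes of $t$ to the positive rationals, and $\lambda(T\cap[\sigma])>q(\sigma)$ for all $\sigma\in\dom q$.
\end{itemize}
We call $T$ the \emph{reservoir}. The \emph{margin} of the condition is the least of the numbers $\lambda(T\cap[\sigma])-q(\sigma)$. An extension $(t',T',q')$ has $t'$ extending $t$, $T'\subseteq T$, and $q'(\sigma)\ge q(\sigma)$ for all $\sigma\in\dom q$.

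We can always raise the height of the stem without changing the margin: take as leaves the strings of the new length in whose cylinders $T$ has positive measure, and intersect $T$ with these cylinders. A descending sequence of conditions with unbounded heights yields a pruned tree $S$, the union of the stems. For each condition in the sequence,
\begin{equation}\label{eq:limit}
[S]\subseteq T\qquad\text{and}\qquad\lambda([S]\cap[\sigma])\ge q(\sigma)\quad(\sigma\in\dom q).
\end{equation}

\subsection{Treating one functional}
Let $\Gamma$ be an operator that enumerates a set of strings $\Gamma^S$ from an oracle $S$. For a stem $t$, let $\Gamma^t$ be what it enumerates by querying only strings up to the height of $t$.

\begin{lemma}\label{lem:step}
Let $\theta>0$ be rational, and let $(t,T,q)$ have margin greater than $8\theta$. There is an extension $(t',T',q')$, with $\dom q'=\dom q$ and margin greater than $\theta$, for which one of the following holds. Here $S$ ranges over the trees obtained by continuing from this extension.
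\begin{itemize}
\item[(A)] $\Gamma^{t'}$ meets $U_0$.
\item[(B)] There is an $l$ such that $\Gamma^S$ never contains a string of length $l$.
\item[(C)] The margin is greater than $2\theta$. There are a blocking system, $R^*$ and $C$ as in Lemma~\ref{lem:block}{\rm(ii)}, and a string $\tau\in\Gamma^{t'}$ with $32C2^{-|\tau|}\le\theta$. For each set of strings $Q$, if $[S]\cap\Op Q=\emptyset$ then $\Gamma^S$ contains no string blocked by $R^*\cup Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a positive rational $\eps\le\theta$ such that $T$ has measure greater than $3\eps$ in the cylinder of each leaf of $t$. Let $H$ be the union of the cylinders of length $n$ that meet $T$, where $n$ is at least the height of $t$ and so large that $\lambda(H\setminus T)\le\eps$.

Call a stem $t'$ \emph{admissible} if it extends $t$, has height at least $n$, and satisfies
\[
\langle t'\rangle\subseteq H\qquad\text{and}\qquad\lambda(\langle t'\rangle\cap[\sigma])>q(\sigma)+2\theta\quad(\sigma\in\dom q).
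\]
The demands are the pairs $(t',\tau)$ with $t'$ admissible and $\tau\in\Gamma^{t'}$, where we view $t'$ as a finite set of markers. They form a c.e.\ set, since their definition uses only finitely much information about $T$.

Consider the strings $\rho$ with $|\rho|\ge n$, $[\rho]\subseteq H$ and $\lambda(T\cap[\rho])=0$. Let $R_T$ be the set of minimal such strings. Then $w(R_T)\le\eps$. If $R_T$ does not block $U_0$, some admissible $t'$ is disjoint from $R_T$ and has $\Gamma^{t'}\cap U_0\ne\emptyset$. Then $(t',T\cap\langle t'\rangle,q)$ is a condition with margin greater than $2\theta-\eps\ge\theta$, and (A) holds.

Otherwise Lemma~\ref{lem:block} provides $R^*$ and $C$. Fix $l$ with $32C2^{-l}\le\theta$. Since $w(R^*)\le3\eps$, the triple
\[
(t,\ T\setminus\Op{R^*},\ q+4\theta)
\]
is a condition with margin greater than $\theta$. If $\Gamma$ enumerates no string of length $l$ on the stem of any extension of it, then (B) holds for this condition.

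In the remaining case, take such an extension, with stem $t'$ and reservoir $T'$, and take $\tau\in\Gamma^{t'}$ of length $l$. The condition $(t',T',q+2\theta)$ extends $(t,T,q)$ and has margin greater than $2\theta$. In any continuation, all sufficiently high stems are admissible. Suppose $[S]\cap\Op Q=\emptyset$. Since $S$ is pruned and $[S]\subseteq T'$, the tree $S$ is disjoint from $R^*\cup Q$. So each string in $\Gamma^S$ occurs in a demand that $R^*\cup Q$ does not meet. Thus (C) holds.
\end{proof}

We call the data in (C) a \emph{task}, and for a given task we write
\[
Y(Q)=[\tau]\setminus\Bl(R^*\cup Q).
\]
We would like to shrink $Y(Q)$ by removing $\Op Q$ from the reservoir. The obstacle is that leaves to which we are already committed must survive, and their cylinders may be tiny. The small pieces in Lemma~\ref{lem:block} overcome this.

\begin{lemma}\label{lem:round}
Fix a task, a set $Q$, and $y>0$ with $\lambda Y(Q)\le y$. For each condition $(t,T,q)$ there is a set $Q'$ such that $w(Q')\le2Cy$, $\lambda Y(Q\cup Q')\le\frac{15}{16}y$, and $T\setminus\Op{Q'}$ has positive measure in the cylinder of each leaf of $t$.
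\end{lemma}

\begin{proof}
We may assume that $Y=Y(Q)$ has positive measure. Let $t$ have $k$ leaves, and let $a>0$ be such that $T$ has measure at least $2a$ in the cylinder of each. Apply Lemma~\ref{lem:block}(ii) to $Y$ with
\[
\gamma=\min\{a,\ Cy,\ a\lambda Y/(16kC)\}.
\]

For a leaf $\rho$, the set $(T\cap[\rho])\setminus\Op{R_0}$ has measure at least $a$. The function $\sum_{j\ge1}\mathbf 1_{\Op{R_j}}$ has integral at most $C$, so it is at most $C/a$ on a part of this set of positive measure. Hence there is a set $J_\rho$ of at most $C/a$ indices $j\ge1$ such that a subset of $T\cap[\rho]$ of positive measure avoids $\Op{R_j}$ for all $j\notin J_\rho$, including $j=0$.

Let $Q'$ be the union of the $R_j$ with $j\notin\bigcup_\rho J_\rho$. Every leaf retains positive measure, and $w(Q')\le\gamma+Cy\le2Cy$. The sets $Y_j$ for the discarded indices have total measure at most $\gamma kC/a\le\lambda Y/16$. By (c) and (d), we have $\lambda(Y\cap\Bl(R^*\cup Q'))\ge\lambda Y/16$.
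\end{proof}

A task starts with $Q=\emptyset$ and $y=2^{-|\tau|}$. A \emph{round} of the task applies Lemma~\ref{lem:round} to the current condition, removes $\Op{Q'}$ from the reservoir, adds $Q'$ to $Q$, and multiplies $y$ by $15/16$. Call $32Cy$ the \emph{debt} of the task. It is initially at most $\theta$. A round lowers the debt by $2Cy$ and lowers the margin by no more than that. So rounds can be carried out as long as the margin exceeds the debt.

\subsection{Strong continuous covering does not imply $\High$}

\begin{theorem}\label{thm:strong}
For each closed set $T_0$ of positive measure, there is an everywhere positive tree $S$ with $[S]\subseteq T_0$ such that $S\notin\High$. Hence the strong continuous covering property does not imply membership in $\High$.
\end{theorem}

\begin{proof}
Start with the stem of height $0$, the reservoir $T_0$, and a bound $q(\emptyset)<\lambda T_0$. At each stage treat the next functional $\Phi$, regarded as taking rational values on strings. Apply Lemma~\ref{lem:step} to
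\[
\Gamma^S=\{\rho\colon\Phi^S(\rho)\text{ is defined and positive}\},
\]
with $\theta$ less than an eighth of the margin. In case (C), carry out $k$ rounds of the task, where $(15/16)^k<\Phi^{t'}(\tau)$. In all cases, finish the stage by raising the height of the stem and extending $q$ to all nodes of the stem, with sufficiently small positive values.

By \eqref{eq:limit}, the resulting tree $S$ is everywhere positive and $[S]\subseteq T_0$. Suppose $S\in\High$. Let $\nu=\Phi^S$ be a martingale as in Proposition~\ref{prop:bounded} for the class $P_0$. Then $\Gamma^S$ misses $U_0$ and contains strings of every length. So case (C) applied to $\Phi$. Let $Q$ be the set obtained after the $k$ rounds.

Since $[S]\cap\Op Q=\emptyset$, the martingale $\nu$ vanishes on each string blocked by $R^*\cup Q$. Hence $\mu_\nu$ gives measure $0$ to $\Bl(R^*\cup Q)$. As $\mu_\nu\le\lambda$, we obtain
\[
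2^{-|\tau|}\nu(\tau)=\mu_\nu[\tau]\le\lambda Y(Q)\le(15/16)^k2^{-|\tau|},
\]
contrary to the choice of $k$. For the last statement, take $T_0$ as in \eqref{eq:T0}.
\end{proof}

\subsection{Continuous covering does not imply its strong form}
If only the root has to retain positive measure, we can afford infinitely many rounds of each task.

\begin{theorem}\label{thm:cont}
For each closed set $T_0$ of positive measure, there is a pruned tree $S$ of positive measure with $[S]\subseteq T_0$ that computes no everywhere positive tree with all its paths in $P_0$. Hence the continuous covering property does not imply the strong continuous covering property.
\end{theorem}

\begin{proof}
Start as in the previous proof, but keep $\dom q=\{\emptyset\}$ throughout. We maintain a finite list of tasks whose total debt is less than the margin. Rounds do not decrease the difference between margin and total debt, and they make the total debt as small as we like.

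At each stage, first carry out at least one round of every task on the list. Continue until the total debt is less than an eighth of the margin, and choose a rational $\theta$ strictly between these two numbers. Apply Lemma~\ref{lem:step} to $\Gamma^S=\{\rho\colon\Phi^S(\rho)=1\}$, for the next functional $\Phi$. In cases (A) and (B), the new margin exceeds $\theta$ and hence the total debt. In case (C), add the new task to the list. The total debt is then less than $2\theta$, and the margin is greater than $2\theta$. Finish the stage by raising the height of the stem.

By \eqref{eq:limit}, the resulting pruned tree $S$ has positive measure and $[S]\subseteq T_0$. Suppose that $\Phi^S$ is the characteristic function of an everywhere positive tree $S'$ with $[S']\subseteq P_0$. Then $S'=\Gamma^S$ misses $U_0$ and has strings of every length. So case (C) applied to $\Phi$ and produced a task with $\tau\in S'$.

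For each value that $Q$ takes in this task, $S'$ contains no string blocked by $R^*\cup Q$, and therefore $[S']\cap[\tau]\subseteq Y(Q)$. The task receives infinitely many rounds, so $[S']\cap[\tau]$ is null. This is a contradiction. For the last statement, again take $T_0$ as in \eqref{eq:T0}.
\end{proof}

\subsection{Future directions} \

\n\emph{Jordan decomposition.} Suppose $A\in\High$. Is every computable absolutely continuous function with derivative in $L^2$ a difference of $A$-computable nondecreasing functions? Does the class of oracles that provide the decompositions in Corollary~\ref{cor:jordan} depend on $p$?

\n\emph{Iterated covering.} Theorem~\ref{thm:main} preserves failure of PA-completeness relative to any oracle, which is why it yields Corollary~\ref{cor:rm}. Theorems~\ref{thm:discrete}, \ref{thm:strong} and~\ref{thm:cont} separate classes of oracles. They do not by themselves separate the corresponding principles for $\omega$-models. For instance, we do not know whether a Turing ideal closed under relativized discrete covering must contain a \ML\ random set.

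\end{document}
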